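\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of Almost Envy-freeness for Repeated Two-sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a repeated two-sided market, two groups of agents are paired up again and again, and each agent compares the partners she has received with those given to her peers. Gollapudi, Kollias, and Plaut showed that for symmetric binary valuations, even ones that change over time, a swapping algorithm chooses a maximum weight matching in every round and keeps the cumulative matching \emph{envy-free up to one match} (EF1), in time $O(n^{2.5})$ per round. We give a short proof of this theorem. Correctness follows from two observations. First, any sequence of maximum weight matchings has an acyclic envy graph. Second, if agents are numbered in topological order, then each swap lowers the sum of the numbers of the agents who like their partners. We also give an explicit scan that finds all the swaps of a round in time $O(n^2)$, a step that the original runtime analysis leaves open.
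\end{abstract}

\section{Introduction}\label{sec:intro}

A platform that pairs drivers with riders, or workers with employers, serves two populations with preferences over one another. It also serves them many times. An agent who loses a desirable partner today can therefore be compensated tomorrow, and it makes sense to ask for fairness of the accumulated matches. The difficulty is that past matches cannot be undone, future preferences are unknown, and a change that helps one side also rearranges the other.

Gollapudi, Kollias, and Plaut~\cite{GKP} proved that when preferences are symmetric and binary, this kind of fairness costs nothing in efficiency. Their algorithm starts each round from any maximum weight matching, and lets an agent who would become too envious trade partners with the agent she envies. The cumulative matching is then envy-free up to one match after every round, and every round still has maximum weight.

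\subsection{Our results}

We reprove their main theorem~\cite[Theorem 3.1]{GKP} in full, for the same algorithm (Theorem~\ref{thm:main}). The original argument uses eight lemmas. Ours uses two short lemmas for correctness and a third for the implementation. The only outside tools are topological sorting and bipartite maximum matching.

\paragraph{Envy cycles.} The original proof carries acyclicity of the envy graph through an induction. It examines how a cycle could arise in the latest round, using binary values, the bound on envy, and acyclicity in the previous round~\cite[Lemmas 3.8 and 3.9]{GKP}. None of these is needed. Rotating partners along the cycle in \emph{all} rounds at once contradicts maximum weight immediately (Lemma~\ref{lem:acyclic}).

\paragraph{Swaps.} The original proof analyzes swaps in four lemmas, and obtains termination by following each good match as its two endpoints move~\cite[Lemmas 3.4--3.7]{GKP}. We use one exchange argument and one potential function, which treats both sides of the market together (Lemma~\ref{lem:swap}).

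\paragraph{Running time.} The runtime analysis in~\cite{GKP} bounds the number of swaps by $O(n^2)$ and charges constant time for each, without saying how the next pair to swap is found. Our first two lemmas already give the $O(n^2)$ count. Lemma~\ref{lem:scan} supplies the missing search procedure.

\subsection{Related work}\label{sec:related}

We know of no earlier proof of the theorem other than the one in~\cite{GKP}. From that paper we take the model, the algorithm, the envy bound $1-a$, the description of what a swap does, and the plan of deriving termination from acyclicity.

\subsubsection{Fair division}

EF1 and the envy graph go back to Lipton et al.~\cite{LMMS} and Budish~\cite{Budish}. Halpern and Shah~\cite{HS} showed that an allocation has no cycle of positive total envy exactly when no reassignment of its bundles raises welfare. Brustle et al.~\cite[Lemma 3.1]{BDNSV} verified this condition for one-sided allocations built from successive maximum weight matchings, by summing over the rounds. Lemma~\ref{lem:acyclic} is their argument, which symmetry lets us apply on either side of the market.

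Closest in spirit to our potential function is the work of Amanatidis et al.~\cite[Section 5]{ALMT} on one-sided online allocation with two-valued preferences. They choose each round's matching using a topological order of the envy graph, and bound each agent's envy by the gap between her two values. Their result concerns a different algorithm, and only one side has preferences.

\subsubsection{Matching markets}

Selecting among maximum matchings by a priority order on agents with $0$--$1$ preferences is familiar from Roth, S\"onmez, and \"Unver~\cite{RSU}. In our proof, the swaps are a local search for such a matching. Other models of fair matching include the one-shot two-sided model of Freeman, Micha, and Shah~\cite{FMS}, and the repeated one-sided models of Caragiannis and Narang~\cite{CN} and of Lim, Neoh, and Teh~\cite{LNT}.

\medskip
Section~\ref{sec:model} fixes notation, and Section~\ref{sec:main} contains the whole proof.

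\section{Model}\label{sec:model}

The market has two disjoint sides $N$ and $M$, each with $n$ agents. Fix $a\in[0,1)$. At each time step $t=1,2,\dots$, every $i\in N$ and $k\in M$ have a common value
\[
v_i^t(k)=v_k^t(i)\in\{a,1\}
\]
for being matched. These values may change arbitrarily with $t$ and are not known in advance. Such valuations are called \emph{dynamic, symmetric, and binary}. When the value is $1$, we say that $i$ and $k$ \emph{like} each other and that the match $\{i,k\}$ is \emph{good}. Other matches are \emph{bad}.

For a perfect matching $x$ between $N$ and $M$, let $x_i$ be the partner of agent $i$. An agent is \emph{happy} in $x$ if her match is good, and \emph{unhappy} otherwise. By symmetry, the \emph{weight} of $x$ at time $t$ can be computed on either side:
\begin{equation}\label{eq:weight}
W^t(x)=\sum_{i\in N}v_i^t(x_i)=\sum_{i\in M}v_i^t(x_i)=an+(1-a)\cdot\#\{\text{good matches of }x\}.
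\end{equation}
A \emph{maximum weight matching} is thus a perfect matching with as many good matches as possible.

\subsection{Repeated matching}

At time $t$, the algorithm irrevocably chooses a perfect matching $x^t$. The \emph{cumulative matching} $X^t$ gives each agent $j$ the bundle $X_j^t$ of partners $x_j^1,\dots,x_j^t$, and $X^0$ is empty. Each match is valued as of the time it was made: for $i,j$ on the same side,
\[
v_i(X_j^t)=\sum_{s=1}^t v_i^s(x_j^s),\qquad e^t(i,j)=v_i(X_j^t)-v_i(X_i^t).
\]
Agent $i$ \emph{envies} $j$ under $X^t$ if $e^t(i,j)>0$, and the \emph{envy graph} has an edge from $i$ to $j$ whenever this happens. There is no envy between the two sides.

\begin{definition}
$X^t$ is \emph{EF1} if, whenever $i$ envies $j$, some $s\le t$ satisfies $e^t(i,j)\le v_i^s(x_j^s)$; that is, deleting one match from $j$'s bundle removes the envy. An algorithm is \emph{EF1-over-rounds} if it chooses a perfect matching at each time step and every $X^t$ is EF1.
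\end{definition}

\section{EF1 and maximum weight in every round}\label{sec:main}

\begin{theorem}[Gollapudi, Kollias, and Plaut~\cite{GKP}]\label{thm:main}
Let valuations be dynamic, symmetric, and binary. However its choices are resolved, Algorithm~\ref{alg:swap} is EF1-over-rounds, and each $x^t$ has maximum weight for the valuations at time $t$. The algorithm can be implemented in time $O(n^{2.5})$ per time step.
\end{theorem}

\subsection{Algorithm setup}\label{sec:setup}

Call $X^t$ \emph{bounded} if $e^t(i,j)\le 1-a$ for all $i,j$ on the same side. At time $t$, a pair $(i,j)$ on the same side is a \emph{violation} of a tentative matching $x$ if choosing $x$ would break this bound:
\[
e^{t-1}(i,j)+\big(v_i^t(x_j)-v_i^t(x_i)\big)>1-a .
\]

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\For{$t=1,2,\dots$}
  \State $x\gets$ any maximum weight matching for time $t$
  \While{$x$ has a violation $(i,j)$}
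    \State swap the partners of $i$ and $j$ in $x$
  \EndWhile
  \State confirm $x^t\gets x$
\EndFor
\end{algorithmic}
\caption{The swapping algorithm of~\cite{GKP}.}
\label{alg:swap}
\end{algorithm}

Each time step changes $e(i,j)$ by $0$ or $\pm(1-a)$, so all envies are integer multiples of $1-a$. If $X^{t-1}$ is bounded, both terms on the left of the inequality above are at most $1-a$, and the inequality holds exactly when both are positive. In that case, therefore,
\begin{equation}\label{eq:violation}
(i,j)\text{ is a violation of }x\iff i\text{ envies }j\text{ under }X^{t-1},\ \ i\text{ is unhappy in }x,\ \text{ and }i\text{ likes }x_j .
\end{equation}

\subsection{Proof intuition}

Because every past round had maximum weight, the agents can be placed in a line with everyone ahead of those she envies. A swap hands a good match from one agent to another who is further ahead. The number of good matches stays the same, and they cannot keep moving forward forever. To find the swaps quickly, we move the good matches forward one at a time, as in insertion sort.

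\subsection{Maximum weight rules out envy cycles}

\begin{lemma}\label{lem:acyclic}
If $x^1,\dots,x^t$ are maximum weight matchings for their respective time steps, then the envy graph of $X^t$ is acyclic.
\end{lemma}

\begin{proof}
Suppose there is a cycle. It lies within one side $S$. Let $\pi$ be the permutation of $S$ that sends each agent on the cycle to the next one and fixes everyone else. For each $s\le t$, giving every $i\in S$ the partner $x^s_{\pi(i)}$ yields a perfect matching, so by~\eqref{eq:weight} and the optimality of $x^s$,
\[
\sum_{i\in S}\big(v_i^s(x^s_{\pi(i)})-v_i^s(x^s_i)\big)\le 0 .
\]
Summing over $s$ gives $\sum_{i\in S}e^t(i,\pi(i))\le0$. But the terms of this sum are positive on the cycle and zero elsewhere.
\end{proof}

\subsection{Every swap makes progress}\label{sec:swap}

In this subsection and the next, fix $t\ge1$ and assume that
\begin{equation}\label{eq:hyp}
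x^1,\dots,x^{t-1}\text{ are maximum weight matchings and }X^{t-1}\text{ is bounded.}
\end{equation}
By Lemma~\ref{lem:acyclic}, we can number the agents of both sides together as $1,\dots,2n$ so that $i<j$ whenever $i$ envies $j$ under $X^{t-1}$. By~\eqref{eq:violation}, every violation $(i,j)$ then has $i<j$.

\begin{lemma}\label{lem:swap}
At time $t$, the swap for a violation $(i,j)$ replaces a good match $\{j,\ell\}$ by the good match $\{i,\ell\}$, and neither creates nor destroys any other good match. The tentative matching always has maximum weight, and the while loop ends after at most $n(2n+1)$ swaps.
\end{lemma}

\begin{proof}
Suppose $x$ has maximum weight, as it does initially. The swap replaces two matches $\{i,k\},\{j,\ell\}$ by $\{i,\ell\},\{j,k\}$. By~\eqref{eq:violation}, $\{i,k\}$ is bad and $\{i,\ell\}$ is good. The number of good matches cannot increase, so $\{j,\ell\}$ is good and $\{j,k\}$ is bad. This proves the first claim and shows that the weight stays maximum.

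In particular, the set of happy agents loses $j$ and gains $i<j$. The sum of the numbers of the happy agents therefore falls with every swap, and it is an integer between $0$ and $n(2n+1)$.
\end{proof}

\subsection{Finding the swaps quickly}\label{sec:scan}

This subsection is needed only for the time bound. Algorithm~\ref{alg:scan} specifies an order in which to perform the swaps. We call the $j$th iteration of its outer loop \emph{pass $j$}.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\For{$j=1,\dots,2n$}
  \State $h\gets j$
  \For{$i=j-1$ down to $1$}
    \If{$(i,h)$ is a violation of $x$}
      \State swap the partners of $i$ and $h$ in $x$, and set $h\gets i$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\caption{An implementation of the while loop of Algorithm~\ref{alg:swap}.}
\label{alg:scan}
\end{algorithm}

\begin{lemma}\label{lem:scan}
Start Algorithm~\ref{alg:scan} from any maximum weight matching. After pass $j$, there is no violation $(p,q)$ with $q\le j$.
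\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being vacuous. Let $x$ and $y$ be the matchings before and after pass $j$, and let $h$ have its value at the end of the pass. Suppose $(p,q)$ is a violation of $y$ with $q\le j$, so that $p<q\le j$. Every agent numbered below $h$ was tested against $h$ after the last change to the matching, so $q\ne h$. If the pass made no swap, then $y=x$ and $q<j$, contrary to the inductive hypothesis.

Otherwise, by Lemma~\ref{lem:swap}, the pass handed $\ell=x_j$ along from $j$ to $h<j$: the good matches of $y$ are those of $x$, with $\{j,\ell\}$ replaced by $\{h,\ell\}$. Hence $h$ is unhappy in $x$. So is $p$, since she is unhappy in $y$ and $p\ne j$.

In a maximum weight matching, no two unhappy agents like each other: pairing them, and pairing their former partners, would add a good match. Now $p$ likes $y_q$. Applied to $y$, this fact shows that $\{q,y_q\}$ is good. Applied to $x$, it shows that $y_q\ne h$. Since also $q\ne h$, the match $\{q,y_q\}$ is a good match of $x$ other than $\{j,\ell\}$. Thus $q<j$ and $x_q=y_q$. By~\eqref{eq:violation}, $(p,q)$ was already a violation of $x$, contrary to the inductive hypothesis.
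\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:hyp} holds for $t=1$. If it holds for $t$, then by Lemma~\ref{lem:swap} the while loop ends with a maximum weight matching $x^t$. No violation remains, so $X^t$ is bounded, and~\eqref{eq:hyp} holds for $t+1$. Thus it holds for all $t$.

If $i$ envies $j$ under $X^t$, then $v_i^s(x_j^s)>v_i^s(x_i^s)$ for some $s\le t$. For this $s$ we have $v_i^s(x_j^s)=1\ge 1-a\ge e^t(i,j)$, so $X^t$ is EF1.

For the time bound, the Hopcroft--Karp algorithm~\cite{HK} finds a maximum cardinality matching in a bipartite graph on $2n$ vertices in time $O(n^{2.5})$. Apply it to the graph of good matches and pair the remaining agents arbitrarily. By~\eqref{eq:weight}, the result has maximum weight. We store the integers $e^{t-1}(i,j)/(1-a)$ in a table, with the usual unit cost for arithmetic. Updating the table and sorting the envy graph topologically take time $O(n^2)$. Algorithm~\ref{alg:scan} then performs $O(n^2)$ tests and swaps, each in constant time. It swaps only violations, and by Lemma~\ref{lem:scan} it leaves none, so it is a complete execution of the while loop.
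\end{proof}

\section{Conclusion}

The proof separates the roles of the two assumptions on valuations. Symmetry makes a maximum weight matching optimal for each side on its own, and this alone orders the agents by envy. Binary values then make each swap a transfer of one good match toward the front of that order. Since the swaps take only $O(n^2)$ time, fairness adds just a quadratic overhead per round to the cost of one maximum matching computation.

\end{document}
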